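\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ptop}{\mathcal{P}}
\newcommand{\nor}[1]{\left\|#1\right\|_1}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\icone}{\operatorname{int.cone}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Near-Optimal Bounds for the Structure of the Integer Cone and for the Vertex Distance of Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Klein showed that every sum of lattice points of a $d$-dimensional lattice polytope can be rewritten so that the number of summands other than vertices is bounded in terms of $d$. Their proof bounds the multiplicity of such a summand by $2^{O(d4^d)}$. Their lower bound is $S_d-2$, where $S_d\approx 1.264^{2^d}$ is the $d$-th Sylvester number.

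We determine the best bound in their theorem up to a factor $4+o(1)$. For $d\geq 5$ and every polytope, $2^d$ non-vertex points of multiplicity at most $2(S_d-1)^2$ suffice, while multiplicity $\frac12(S_d-1)^2-2$ can be unavoidable. We also construct bin packing instances with $d$ item sizes whose only optimal packing uses a non-vertex configuration at least $2^{-d^2-1}(S_d-1)^2$ times. Hence the largest vertex distance is $S_d^{2+o(1)}$, both for general polytopes and for bin packing.
\end{abstract}

\section{Introduction}
Let $\Ptop\subset\RR^D$ be a polytope and let $A=\Ptop\cap\ZZ^D$ be its set of lattice points. We write $\Ptop_I=\Conv(A)$ for the integer polytope and $V_I$ for its set of vertices. Throughout, $d\geq1$ is an upper bound on the dimension of $\Ptop_I$. The ambient dimension $D$ plays no role. A \emph{representation} of a point $b$ is a vector $\lambda\in\ZZ_{\geq0}^A$ with $b=\sum_{p\in A}\lambda_pp$, and the integer cone $\icone(A)$ consists of all points that have a representation. Following \cite{JK}, the \emph{vertex distance} of such a point is
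\[
\Dist(b)=\min\Big\{\sum_{p\in A\setminus V_I}\lambda_p \;\Big|\; \lambda \text{ is a representation of } b\Big\}.
\]

The standard example is bin packing with item sizes $s_1,\dots,s_d$ and multiplicities $b\in\ZZ_{\geq0}^d$. The lattice points of the knapsack polytope $\{x\in\RR^d_{\geq0}\mid s^Tx\leq1\}$ are the \emph{configurations} of one bin, and the representations of $b$ are the packings. As in \cite{JK}, we fix the number of bins by appending a coordinate $1$ to each configuration. This does not change the dimension of the polytope.

Eisenbrand and Shmonin \cite{ES} showed that $2^d$ different summands always suffice. Goemans and Rothvo\ss{} \cite{GR} showed that all but $2^{2d}$ summands can be taken from a small precomputed set. Jansen and Klein then proved that the vertices themselves can serve as this set, at the price of larger multiplicities elsewhere.

\begin{theorem}[Jansen, Klein \cite{JK}]\label{thm-jk}
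If $\Ptop_I\subset\RR^d$ is a simplex, then every $b\in\icone(A)$ has a representation $\lambda$ with $\lambda_p\leq2^{2^{O(d)}}$ for all $p\notin V_I$ and $|\supp(\lambda)\setminus V_I|\leq2^d$. For a general polytope, the same bound on $\lambda_p$ can be achieved with $|\supp(\lambda)\setminus V_I|\leq2^{2d}$ and $|\supp(\lambda)\cap V_I|\leq d2^d$.
\end{theorem}

The explicit bound on $\lambda_p$ in their proof is $2^{O(d4^d)}$. They also gave bin packing instances with vertex distance at least $S_d-2$. Here $S_1=2$, $S_{j+1}=1+S_1\cdots S_j$ is Sylvester's sequence. Since $\log S_d=\Theta(2^d)$, even the logarithms of the two bounds differ by a factor exponential in $d$.

We put $t_j=S_j-1$, so that $t_1,t_2,\ldots=1,2,6,42,1806,\dots$, and we use the identities
\[
t_{j+1}=t_j(t_j+1)=S_1\cdots S_j,\qquad \sum_{i=1}^j\frac1{S_i}=1-\frac1{t_{j+1}}.
\]

\subsection{Our results}
Neither of the known bounds has the right order. The best multiplicity bound in Theorem~\ref{thm-jk} is, up to an absolute constant, the square of the known lower bound. Define
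\[
M_d=2t_d^2\quad\text{for } d\geq5,\qquad M_d=3t_d^2\quad\text{for } d\leq4 .
\]

\begin{theorem}[Main theorem]\label{thm-main}
Let $\Ptop$ be any polytope with $\dim\Ptop_I\leq d$ and let $b$ be a sum of $N$ points of $A$. Then $b$ has a representation $\lambda$ with $\nor\lambda=N$ and
\begin{enumerate}
\item $\lambda_p\leq M_d$ for all $p\in A\setminus V_I$,
\item $|\supp(\lambda)\setminus V_I|\leq2^d$,
\item $|\supp(\lambda)\cap V_I|\leq d2^d$.
\end{enumerate}
In particular, $\Dist(b)\leq2^dM_d$.
\end{theorem}

The binary logarithm of the multiplicity bound thus drops from $O(d4^d)$ to about $0.676\cdot2^d$. For general polytopes, the non-vertex support also drops from $2^{2d}$ to $2^d$. For simplices, the factor $2^d$ in the vertex distance can be made linear.

\begin{theorem}\label{thm-simplex}
If $\Ptop_I$ is a $d$-dimensional simplex, then $\Dist(b)\leq(2d+6+o(1))\,t_d^2$ for every $b\in\icone(A)$.
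\end{theorem}

Property (1) of the main theorem is optimal up to a factor $4+o(1)$.

\begin{theorem}\label{thm-lower}
For every $d\geq3$ there are a lattice simplex in $\RR^d$ and a point $b$ whose only representation consists of $\frac12t_d^2-2$ copies of one non-vertex point.
\end{theorem}

These simplices are not knapsack polytopes. A different construction shows that the exponent $2$ is also correct for bin packing.

\begin{theorem}\label{thm-bp}
For every $d\geq2$ there is a bin packing instance with sizes $\frac1{a_1},\dots,\frac1{a_d}$, $a_i\in\ZZ_{\geq2}$, whose only optimal packing consists of at least $2^{-d^2-1}t_d^2$ copies of one non-vertex configuration.
\end{theorem}

Hence the largest vertex distance is $S_d^{2+o(1)}$ for general polytopes, for simplices and for bin packing. The factors left between our upper and lower bounds on the vertex distance are $O(2^d)$, $O(d)$ and $2^{O(d^2)}$, respectively.

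Finally, if no support bound is required, we can identify the optimal multiplicity bound exactly. Call a lattice simplex \emph{terminal} if it has exactly one lattice point $p$ besides its vertices, and $p$ lies in its relative interior. Its \emph{index} is the least common denominator of the barycentric coordinates of $p$. Let $h_d$ be the largest index of a terminal simplex of dimension at most $d$.

\begin{theorem}\label{thm-exact}
If $\dim\Ptop_I\leq d$, then every $b\in\icone(A)$ has a representation that attains $\Dist(b)$ and satisfies $\lambda_p\leq h_d-1$ for all $p\notin V_I$. For every $d$ there are such a polytope and a point $b$ for which multiplicity $h_d-1$ cannot be avoided.
\end{theorem}

\subsection{Related results}
The algorithmic question behind \cite{GR,JK} has recently been settled. Koana and Kumabe \cite{KK} proved that bin packing is fixed parameter tractable in $d$. Jansen, Ohnesorge and Schumacher \cite{JOS} obtained the running time $2^{2^{O(d)}}\cdot enc(I)^{O(1)}$ for general integer cones. The double exponential dependence is necessary under the Exponential Time Hypothesis \cite{KLMPS,JOP}, and an exponential support is necessary even for bin packing \cite{JPT}. The new algorithms work with residue classes of lattice points and do not bound the vertex distance. We know of no earlier improvement of the two bounds of \cite{JK}.

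Several of our tools come from the study of lattice simplices with one interior lattice point. Averkov \cite{Av} proved product-sum inequalities for the barycentric coordinates of that point. Averkov, Kr\"umpelmann and Nill \cite{AKN} derived from them the sharp bound $2t_d^2$ on the normalized volume for $d\geq3$. Our simplices may contain any number of lattice points, so this volume bound does not apply. The step that replaces it is Lemma~\ref{lem-helper}, which is the main new ingredient of the upper bound.

Theorem~\ref{thm-lower} uses weights that Wang \cite{Wang} found in her work on Fano varieties. In Theorem~\ref{thm-bp} we force a unique packing by the full generator argument of \cite{JK}. The new part there is the recursion in Lemma~\ref{lem-rec}.

\section{Proof of the main theorem}
Call a point $p\in A\setminus V_I$ \emph{$K$-reducible} if $Kp$ is a sum of $K$ points of $A$, at least one of which is a vertex. A $K$-reducible point is also $K'$-reducible for all $K'\geq K$. Our goal is to show that every non-vertex point is $(M_d+1)$-reducible.

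Fix $p\in A\setminus V_I$. By Carath\'eodory's theorem there are affinely independent vertices $B_1,\dots,B_n\in V_I$ with $2\leq n\leq d+1$ and
\[
p=\sum_{i=1}^nx_iB_i,\qquad x_1\geq\dots\geq x_n>0,\qquad\sum_{i=1}^nx_i=1 .
\]
The vector $x$ is rational, so $\Gamma=\ZZ^n+\ZZ x$ is a lattice. Call $y\in\Gamma$ \emph{feasible} if $y\geq0$ and $\sum_iy_i=1$. In this case $By=\sum_iy_iB_i$ belongs to $A$. For any vector $y$ we write
\[
\pi_j(y)=y_1\cdots y_j,\qquad\tau_j(y)=1-y_1-\dots-y_j,
\]
with $\pi_0=\tau_0=1$.

Jansen and Klein write $Kp$ as a sum of $K-1$ vertices and one further point. We will see in Section~\ref{sec-bp} that this can require $K\geq S_d^{4-o(1)}$. We therefore use such decompositions only if the coordinates $x_i$ decrease very quickly (Lemma~\ref{lem-fast}). Otherwise, we also allow many copies of a carefully chosen auxiliary point (Lemma~\ref{lem-helper}).

Both cases use Minkowski's theorem: a convex set in $\RR^n$ that is symmetric about $0$ contains a nonzero integer point if its volume exceeds $2^n$, or if it is compact and has volume $2^n$.

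We start with two inequalities. They are essentially contained in \cite{AKN}, and the argument for (a) is that of Soundararajan \cite{So}. We prove them in the form we need.

\begin{lemma}\label{lem-syl}
Let $y_1\geq\dots\geq y_k>0$ satisfy $\pi_j(y)\leq\tau_j(y)$ for $j=1,\dots,k$.
\begin{enumerate}
\item[(a)] We have $\tau_k(y)\geq1/t_{k+1}$.
\item[(b)] If $k\geq1$ and $y_k\geq\tau_k(y)/2$, then $\pi_k(y)\tau_k(y)/2\geq1/M_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $E_j=\sum_{i\leq j}(1/S_i-y_i)=\tau_j-1/t_{j+1}$.

(a) We show $E_k\geq0$ by induction, starting from $E_0=0$. Suppose that $E_k<0$. Then $\prod_{i\leq k}S_iy_i\leq t_{k+1}\tau_k<1$. Let $r\leq k$ be the largest index with $\prod_{i=r}^kS_iy_i\leq1$. By maximality, $\prod_{i=r}^lS_iy_i\leq1$ for all $r\leq l\leq k$. Using $v-1\geq\ln v$ and then summation by parts with the non-increasing weights $y_i$, we get
\[
E_k-E_{r-1}\geq\sum_{i=r}^ky_i\ln\frac1{S_iy_i}\geq0 .
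\]
Since $E_{r-1}\geq0$, this is a contradiction.

(b) Put $t=t_{k+1}$ and $s=t\tau_k\geq1$. All $E_j$ are non-negative and $1/y_i$ is non-decreasing, so
\[
\ln\frac1{t\pi_k}=\sum_{i=1}^k\ln\frac1{S_iy_i}\leq\sum_{i=1}^k\frac{E_i-E_{i-1}}{y_i}\leq\frac{E_k}{y_k}=\frac{s-1}{ty_k}.
\]
Therefore
\begin{equation}\label{eq-prod}
t^2\pi_k\tau_k\geq s\exp\Big(-\frac{s-1}{ty_k}\Big).
\end{equation}
As $ty_k\geq s/2$, the right side is at least $f(s)=se^{-2+2/s}$. The function $f$ has its minimum $2/e>2/3$ at $s=2$ and increases afterwards. This settles $k\leq3$.

For $k\geq4$ we need the right side of \eqref{eq-prod} to be at least $1$. If $s\geq5$, then $f(s)\geq5e^{-8/5}>1$. If $s<5$, then (a) gives $ty_k=t\tau_{k-1}-s\geq S_k-s\geq s$, and the right side is at least $se^{-1+1/s}\geq1$.
\end{proof}

The next lemma adapts the argument behind the product-sum inequalities of \cite{Av}.

\begin{lemma}\label{lem-fast}
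If $\pi_j(x)\geq\tau_j(x)$ for some $1\leq j<n$, then $p$ is $t_{j+1}$-reducible.
\end{lemma}
\begin{proof}
We may assume that $j$ is the smallest such index. Define $y\in\RR^j$ by $y_i=x_i$ for $i<j$ and $y_j=\tau_{j-1}(x)/(1+\pi_{j-1}(x))$. Then $0<y_j\leq x_j$ and $\pi_j(y)=\tau_j(y)=:\tau$. Lemma~\ref{lem-syl}(a) gives $\tau\geq1/t_{j+1}$.

For $z\in\RR^j$ write $m=\sum_iz_i$. The linear map $z\mapsto z-my$ has determinant $1-\sum_iy_i=\tau$. Hence the parallelepiped
\[
\{z\in\RR^j\mid |z_i-my_i|\leq y_i\text{ for all }i\}
\]
has volume $2^j$ and contains an integer point $z\neq0$. We choose its sign so that $m\geq0$. If $m=0$, then $|z_i|\leq y_i<1$ for all $i$, which is impossible. So $m\geq1$ and $0\leq z_i\leq(m+1)y_i$. Summing over $i$ gives $m\leq(m+1)(1-\tau)$, that is, $m+1\leq1/\tau\leq t_{j+1}$.

Extend $z$ by zeros. Then $\delta=(m+1)x-z$ is feasible, and $(m+1)p=B\delta+\sum_iz_iB_i$ is a sum of $m$ vertices and one more point of $A$.
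\end{proof}

For the other case we need a volume estimate. Let $U_1,\dots,U_n$ be independent and uniformly distributed on $[-1,1]$. Proschan's theorem \cite{Pr}, applied to these variables, states the following. If $\alpha$ and $\beta$ are probability vectors and $\alpha$ majorizes $\beta$, then
\[
\Pr\Big[\big|\textstyle\sum_i\beta_iU_i\big|\leq u\Big]\geq\Pr\Big[\big|\sum_i\alpha_iU_i\big|\leq u\Big]\qquad\text{for all }u\geq0 .
\]

\begin{lemma}\label{lem-vol}
Suppose that $x_1\leq\frac12$ and let $\Phi(u)=\Pr[\,|\sum_{i<n}x_iU_i|<u\,]$. Then $\Phi(u)\geq u+x_n$ for $x_n\leq u\leq1-x_n$.
\end{lemma}
\begin{proof}
The density of $\sum_{i<n}x_iU_i$ is even and log-concave, so $\Phi$ is concave on $[0,\infty)$. It therefore suffices to check the two endpoints. Clearly $\Phi(1-x_n)=1$.

The sum $\sum_{i\leq n}x_iU_i$ has a continuous density, whose value at $0$ is $\Phi(x_n)/(2x_n)$. The vector $(\frac12,\frac12,0,\dots,0)$ majorizes $x$. Letting $u\to0$ in Proschan's theorem shows that this value is at least the density of $(U_1+U_2)/2$ at $0$, which is $1$. Hence $\Phi(x_n)\geq2x_n$.
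\end{proof}

The point of the following lemma is that its bound does not involve the smallest coordinate $x_n$.

\begin{lemma}\label{lem-helper}
The point $p$ is $(M+1)$-reducible for $M=\lfloor1/\pi_{n-1}(x)\rfloor$.
\end{lemma}
\begin{proof}
If $x_1\geq\frac12$, then $2x-e_1$ is feasible and $p$ is $2$-reducible. So let $x_1<\frac12$. Consider
\[
Q=\{q\in\Gamma\mid q\text{ is feasible},\ q_i<2x_i\text{ for all }i<n,\ q_n>2x_n\}.
\]
This set is finite and contains the unit vector $e_n$. Choose $q\in Q$ with $q_n$ minimal. For $z\in\RR^n$ put
\[
m=\sum_{i=1}^nz_i,\qquad w=mx-\sum_{i<n}z_ie_i-z_nq .
\]
Then $\sum_iw_i=0$, and $w\in\Gamma$ whenever $z$ is integral. Define the symmetric convex set
\[
C=\{z\in\RR^n\mid |m|<M+1,\ \ |w_i|<x_i\text{ for }i<n,\ \ |w_n|<q_n-x_n\}.
\]
The map $z\mapsto\zeta=\sum_{i<n}z_ie_i+z_nq$ has determinant $q_n$. Since $m=\sum_i\zeta_i$ and $w_i=mx_i-\zeta_i$, the map $\zeta\mapsto(m,w_1,\dots,w_{n-1})$ has determinant $\pm1$. With $w_n=-\sum_{i<n}w_i$ and Lemma~\ref{lem-vol} we obtain
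\[
\operatorname{vol}(C)=\frac{2(M+1)\cdot2^{n-1}\pi_{n-1}(x)\,\Phi(q_n-x_n)}{q_n}\geq2^n(M+1)\pi_{n-1}(x)>2^n .
\]
So $C$ contains an integer point $z\neq0$, and we may assume $0\leq m\leq M$.

\smallskip\noindent\textbf{Claim 1.} $|w_n|\leq x_n$.

Otherwise one of the vectors $x\pm w$ has last coordinate $x_n+|w_n|$, which lies strictly between $2x_n$ and $q_n$. Its $i$-th coordinate lies in $(0,2x_i)$ for every $i<n$. This vector belongs to $Q$, contrary to the choice of $q$.

\smallskip\noindent\textbf{Claim 2.} $m\geq1$, $z\geq0$ and $z_n\leq m/2$.

Suppose that $m=0$. Then $|z_n|q_n=|w_n|\leq x_n<q_n$, so $z_n=0$. It follows that $|z_i|=|w_i|<1$ for $i<n$, and hence $z=0$. Thus $m\geq1$.

By Claim 1, $z_nq_n=mx_n-w_n$ lies between $(m-1)x_n$ and $(m+1)x_n$. As $q_n>2x_n$, this gives $0\leq2z_n<m+1$, so $2z_n\leq m$. For $i<n$ we now have
\[
z_i=mx_i-z_nq_i-w_i\geq(m-2z_n)x_i-w_i>-1,
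\]
and therefore $z_i\geq0$.

\smallskip
By Claim 1 the vector $x+w$ is feasible. By Claim 2,
\[
(m+1)p=B(x+w)+z_n\,Bq+\sum_{i<n}z_iB_i
\]
is a sum of $m+1$ points of $A$, of which at least $m-z_n\geq m/2>0$ are vertices.
\end{proof}

\begin{theorem}\label{thm-red}
The point $p$ is $t_{n-1}$-reducible or satisfies $\pi_{n-1}(x)\geq1/M_{n-1}$. In either case it is $(M_{n-1}+1)$-reducible, and hence $(M_d+1)$-reducible.
\end{theorem}
\begin{proof}
For $n=2$ we have $\pi_1(x)\geq\frac12\geq1/M_1$. Let $n\geq3$. If $\pi_j(x)\geq\tau_j(x)$ for some $1\leq j\leq n-2$, then $p$ is $t_{n-1}$-reducible by Lemma~\ref{lem-fast}. Otherwise, note that
\[
x_{n-2}\geq x_{n-1}\geq\frac{x_{n-1}+x_n}2=\frac{\tau_{n-2}(x)}2 .
\]
Lemma~\ref{lem-syl}(b) with $k=n-2$ then gives $\pi_{n-1}(x)\geq\pi_{n-2}(x)\tau_{n-2}(x)/2\geq1/M_{n-1}$. The second assertion follows from $t_{n-1}\leq M_{n-1}\leq M_d$ and Lemma~\ref{lem-helper}.
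\end{proof}

\subsubsection*{Proof of the main Theorem \ref{thm-main}}
We use the support bound in a form that preserves the number of summands.

\begin{lemma}[Eisenbrand, Shmonin \cite{ES}]\label{lem-es}
Every sum of $N$ points of $A$ is a sum of $N$ points of $A$ among which at most $2^d$ are distinct.
\end{lemma}
\begin{proof}
Choose the $N$ summands so that the sum of their squared Euclidean norms is minimal. The integer vectors parallel to $\Ptop_I$ form a lattice $\Lambda$ of rank at most $d$. If two distinct summands were congruent modulo $2\Lambda$, then replacing both by their midpoint would decrease that sum.
\end{proof}

We may assume $\dim\Ptop_I\geq1$. By Lemma~\ref{lem-es}, $b$ is a sum of $N$ points that lie on at most $2^{d-1}$ lines in the affine hull of $\Ptop_I$. Each line meets $\Ptop_I$ in a segment whose endpoints lie in proper faces. Each endpoint is therefore in the convex hull of at most $d$ vertices. So there is a set $W\subseteq V_I$ with $|W|\leq d2^d$ such that $b$ is a sum of $N$ lattice points of $\Ptop'=\Conv(W)$. The vertex set of $\Ptop'$ is $W=V_I\cap\Ptop'$.

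Among all ways to write $b$ as a sum of $N$ lattice points of $\Ptop'$, take one with the fewest summands outside $W$. Apply Lemma~\ref{lem-es} in $\Ptop'$ to these summands. By minimality, none of the new summands lies in $W$. The result is thus again minimal, and it has properties (2) and (3). If some non-vertex point occurred $M_d+1$ times, then Theorem~\ref{thm-red} applied to $\Ptop'$ would lower the number of summands outside $W$. Hence property (1) holds as well. \qed

\subsection{The vertex distance in a simplex}
We now show that in a simplex almost all non-vertex weight can be collected on $d+2$ points.

\begin{proof}[Proof of Theorem \ref{thm-simplex}]
Let $d\geq2$ and put
\[
R=2^d,\qquad L=\Big\lceil\sqrt{M_d\,((d+3)R)^d}\,\Big\rceil,\qquad G=(d+2)RL .
\]
Then $G=2^{O(d^2)}t_d$ and $G\geq\max\{t_d,M_{d-1}+1\}$.

Let $X$ be the multiset of non-vertex summands in a representation that attains $\Dist(b)$. No multiset of points of $A$ with the same size and sum as $X$ contains a vertex. By Theorem~\ref{thm-red}, all multiplicities in any such multiset are at most $M_d$. By the same theorem, a point of multiplicity greater than $G$ has $n=d+1$ and $\pi_d(x)\geq1/M_d$. By Lemma~\ref{lem-es}, we may assume that $X$ has at most $2^d$ distinct points.

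We modify $X$ in phases, preserving its size and sum, and we \emph{set aside} some of its elements along the way. From now on, multiplicities count only the elements that have not been set aside. At the start and after each phase, we set aside all copies of the points of multiplicity at most $G$. We stop when at most $d+2$ distinct points remain.

In a phase, take $d+3$ distinct remaining points $p_0,\dots,p_{d+2}$. Let $x=x^{(0)},x^{(1)},\dots,x^{(d+2)}$ be their barycentric coordinates, with the vertices ordered so that $x$ is non-increasing. Consider the $(L+1)^{d+2}$ sums
\[
\sum_{j=1}^{d+2}c_j(x^{(j)}-x),\qquad c_j\in\{0,\dots,L\}.
\]
Their $i$-th coordinates lie in an interval of length $(d+2)L$. For each $i\leq d$, cut this interval into at most $(d+3)LR/x_i$ pieces of length at most $x_i/R$. This gives at most $((d+3)LR)^dM_d\leq L^{d+2}$ cells, so two of the sums share a cell. Subtracting them yields integers $c_0,\dots,c_{d+2}$, not all zero, with $\sum_jc_j=0$ and $|c_j|\leq(d+2)L$, such that
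\[
w=R\sum_{j=0}^{d+2}c_jx^{(j)}\quad\text{satisfies}\quad|w_i|\leq x_i\text{ for all }i\leq d .
\]
After changing all signs if necessary, $w_{d+1}\leq0$. Then $x-w\geq0$, so $p'=p_0-R\sum_jc_jp_j$ belongs to $A$.

An \emph{exchange} adds $Rc_j$ to the multiplicity of each $p_j$, replaces one copy of $p_0$ by $p'$, and sets this copy of $p'$ aside. It preserves size and sum, and it is possible while all $d+3$ multiplicities exceed $G$. The phase repeats the exchange until one of them is at most $G$. Some $c_j$ is negative, so this takes at most $M_d/R$ exchanges.

Each phase eliminates one of the at most $2^d$ original points. Hence at most $2^d(M_d/R+G)$ elements are set aside in total, and at most $(d+2)M_d$ elements remain. We conclude that
\[
\Dist(b)\leq(d+3)M_d+2^dG=(2d+6+o(1))\,t_d^2. \qedhere
\]
\end{proof}

\section{Lower Bounds}
Both lower bounds come from a non-vertex point with a large multiple that cannot be rewritten at all. For simplices, the reason is that there are no other non-vertex lattice points. For bin packing, the reason is that a packing has very little free space.

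\subsection{Preliminaries}
\begin{lemma}\label{lem-unique}
Let $\Delta$ be a terminal simplex with non-vertex point $p$ and index $h$. After a suitable integral translation of $\Delta$ and $p$, the only representation of $(h-1)p$ consists of $h-1$ copies of $p$.
\end{lemma}
\begin{proof}
Translate $\Delta$ so that the first coordinates of its points lie in an interval $[C,C+R]$ with $C>hR$. Comparing first coordinates shows that every representation $\lambda$ of $(h-1)p$ has exactly $h-1$ summands. Let $x$ be the vector of barycentric coordinates of $p$. All summands other than $p$ are vertices, so $(h-1-\lambda_p)x$ is integral. By the definition of $h$, this forces $\lambda_p=h-1$.
\end{proof}

\subsection{Proof of the lower bound for simplices}
Let $d\geq3$ and put $t=t_d$, $u=t/2$, $G=u(t-1)$ and $h=G+u-1=\frac12t^2-1$. The numbers $u=S_2\cdots S_{d-1}$ and $G$ are odd. Wang's weights \cite{Wang} are the integers
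\[
a_1=\frac{G-1}2,\qquad a_i=\frac G{S_i}\ \ (2\leq i\leq d-1),\qquad a_d=u,\qquad a_{d+1}=u-1 .
\]
Their sum is $h$. The following lemma restates her result that the weighted projective space with these weights is terminal. We include a direct proof.

\begin{lemma}\label{lem-wang}
For $2\leq K\leq h-1$ we have $\sum_i\lfloor Ka_i/h\rfloor\leq K-2$.
\end{lemma}
\begin{proof}
Put $z_i=\lfloor Ka_i/h\rfloor$ and $\kappa=KG/h$, so that $1<\kappa<G$. Since $\gcd(G,h)=\gcd(u-1,2u^2-1)=1$, the number $\kappa$ is not an integer. Write
\[
k=\lfloor\kappa\rfloor=c(t-1)+r\qquad\text{with }0\leq r<t-1\text{ and }0\leq c<u .
\]
Then $z_{d+1}=\lfloor K-\kappa\rfloor=K-k-1$, so it suffices to show that $Z=z_1+\dots+z_d$ is smaller than $k$. We have $z_d=c$, and $z_i\leq\lfloor\kappa/S_i\rfloor\leq k/S_i$ for $i<d$. Hence $Z\leq k-k/t+c$. If $r>c$, then $k>ct$ and we are done.

Let $r\leq c$. Then $c\geq1$, because $k\geq1$. Thus $(c+1)(u-1)/(t-1)\leq c$, and
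\[
K-\kappa=\frac\kappa{t-1}\Big(1-\frac1u\Big)<\Big(c+\frac{c+1}{t-1}\Big)\Big(1-\frac1u\Big)\leq c .
\]
So $K\leq k+c$. Using $G-1=h-u$ we get $2z_1\leq K-\kappa/(t-1)<K-c\leq k$. This improves the bound on $z_1$ to $(k-1)/2$, and therefore
\[
Z\leq k-\frac kt+c-\frac12\leq k+\frac ct-\frac12<k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $x=a/h$. The points of $\ZZ^{d+1}+\ZZ x$ with coordinate sum $1$ form an affine lattice, which we identify with $\ZZ^d$. Then $\Delta=\Conv(e_1,\dots,e_{d+1})$ is a lattice simplex with interior lattice point $x$.

Every lattice point of $\Delta$ has the form $Kx-z$ with $0\leq K<h$, $z\in\ZZ^{d+1}$, $z\leq Kx$ and $\sum_iz_i=K-1$. Lemma~\ref{lem-wang} excludes $K\geq2$. For $K=1$ we get $z=0$, and for $K=0$ we get a vertex. So $\Delta$ is terminal. Its index is $h$, because $a_d$ and $a_{d+1}$ are coprime. Now apply Lemma~\ref{lem-unique}.
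\end{proof}

\subsection{Proof of the lower bound for bin packing}\label{sec-bp}
Let $q$ and $L$ be positive integers. Call a vector $y\in\RR^r_{>0}$ with $\nor y=1$ \emph{$(q,L)$-rigid} if there is no $z\in\ZZ^r_{\geq0}$ with
\[
1\leq\nor z<L\qquad\text{and}\qquad z\leq\Big(\nor z+\frac1q\Big)y .
\]
Only finitely many $z$ are involved, and each of them violates one of the inequalities strictly. These violations persist under small perturbations of $y$ and of $1/q$.

We first turn a rigid vector into a bin packing instance. The configuration $g$ below is a full generator in the sense of \cite{JK}.

\begin{lemma}\label{lem-instance}
Let $d\geq2$ and let $y\in\RR^d$ be $(1,L)$-rigid. Then there are sizes $\frac1{a_1},\dots,\frac1{a_d}$ and a non-vertex configuration $g$ such that the only optimal packing of $Lg$ consists of $L$ copies of $g$.
\end{lemma}
\begin{proof}
Choose large distinct primes $a_1,\dots,a_{d-1}$ and integers $0<g_i<a_i$ with $g_i/a_i$ close to $y_i$. Then $1-\sum_{i<d}g_i/a_i=R/N'$, where $N'=a_1\cdots a_{d-1}$ and $\gcd(R,N')=1$. So the equation $Ra_d-N'g_d=1$ has integer solutions with $a_d$ arbitrarily large. For such a solution the $a_i$ are pairwise coprime, and with $N=N'a_d$ we have
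\[
\sum_{i=1}^d\frac{g_i}{a_i}=1-\frac1N .
\]
In this way $\hat y=(g_1/a_1,\dots,g_d/a_d)$ can be made arbitrarily close to $y$. We may therefore assume that $N>L$, that all $g_i$ are positive, and that no $z\in\ZZ^d_{\geq0}$ with $1\leq\nor z<L$ satisfies $z\leq(\nor z+1)\hat y$.

The configuration $g$ lies in the interior of the knapsack polytope $\Conv(0,a_1e_1,\dots,a_de_d)$. The items of $Lg$ have total size $L-L/N>L-1$, so an optimal packing has exactly $L$ bins. The free space of each bin is $K/N$ for some integer $K\geq0$, and these $L$ integers add up to $L$.

Consider a bin with configuration $c$ and $K\geq1$, and put $z_i=(Kg_i-c_i)/a_i$. Then
\[
\sum_iz_i=K\Big(1-\frac1N\Big)-\Big(1-\frac KN\Big)=K-1 .
\]
This is an integer and the $a_i$ are pairwise coprime, so every $z_i$ is an integer. From $0\leq c_i<a_i$ we get $0\leq z\leq K\hat y$. As $K-1<L$, it follows that $z=0$, that is, $K=1$ and $c=g$.

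Thus $K\leq1$ for every bin. Since the $L$ values add up to $L$, every bin has $K=1$ and configuration $g$.
\end{proof}

It remains to construct rigid vectors, which we do one coordinate at a time. The choice $\alpha=q+1$ in the next lemma corresponds to the Sylvester construction of \cite{JK} and gains a factor $q$. A slightly smaller $\alpha$, perturbed in the opposite direction, gains a factor of order close to $q^2$.

\begin{lemma}\label{lem-rec}
Let $\alpha$ be an integer with $2\leq\alpha\leq q+1$, and let $y'\in\RR^r$ be $(q\alpha,L)$-rigid. Then there is a $(q,cL)$-rigid vector in $\RR^{r+1}$, where
\[
c=\begin{cases}\alpha(q+1-\alpha)&\text{if }\alpha\leq q,\\ q&\text{if }\alpha=q+1.\end{cases}
\]
\end{lemma}
\begin{proof}
We take $y=(1-\beta,\beta y')$ for a number $\beta\in(0,1)$ specified below. Suppose that $z=(z_1,z')$ violates the rigidity of $y$. Put $k=\nor z$, $k'=\nor{z'}$, $\sigma=1/q$ and $T=k+\sigma$. Then $1\leq k\leq cL-1$. The inequalities $z'\leq T\beta y'$ and $k-k'\leq T(1-\beta)$ give
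\begin{equation}\label{eq-window}
k'\leq T\beta\leq k'+\sigma .
\end{equation}

\noindent\textbf{Case 1.} $\alpha\leq q$.

Let $\beta=1/\alpha-\eta$ with $\eta=1/(q\alpha^2L)$. Here $\sigma<1$, so $T<cL$ and
\[
T\eta<\frac{q+1-\alpha}{q\alpha}=\frac{1+\sigma}\alpha-\sigma .
\]
If $k\geq\alpha k'+1$, then $T\beta\geq k'+(1+\sigma)/\alpha-T\eta>k'+\sigma$. If $k\leq\alpha k'-1$, then $T\beta<T/\alpha<k'$. Both contradict \eqref{eq-window}. Hence $k=\alpha k'$, so that $k'\geq1$ and
\[
T\beta=k'+\frac1{q\alpha}-T\eta .
\]
In particular $z'\leq(k'+\frac1{q\alpha})y'$, and the rigidity of $y'$ gives $k'\geq L$. But then $T>\alpha L$ and $T\eta>\frac1{q\alpha}$. So $T\beta<k'$, which again contradicts \eqref{eq-window}.

\smallskip\noindent\textbf{Case 2.} $\alpha=q+1$.

Choose $0<\epsilon<1/\alpha$ so small that the rigidity condition for $y'$ still holds with $\frac1{q\alpha}+\epsilon$ in place of $\frac1{q\alpha}$. Let $\beta=1/\alpha+\epsilon/(qL)$. Since $T\leq qL$, we have $T/\alpha<T\beta\leq T/\alpha+\epsilon$.

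If $k\geq\alpha k'+1$, then $T\beta>k'+(1+\sigma)/\alpha=k'+\sigma$, contrary to \eqref{eq-window}. Hence $k\leq\alpha k'$, so that $k'\geq1$ and $T\beta\leq k'+\frac1{q\alpha}+\epsilon$. By the choice of $\epsilon$, this implies $k'\geq L$. On the other hand, \eqref{eq-window} gives $k'\leq qL/\alpha+\epsilon=L-L/\alpha+\epsilon<L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bp}]
Put $\theta=2^{-d}$ and $q_1=1$. For $1\leq j<d$ define
\[
\alpha_j=q_j+1-\lfloor\theta(q_j+1)\rfloor,\qquad q_{j+1}=q_j\alpha_j .
\]
Then $(1-\theta)(q_j+1)\leq\alpha_j\leq q_j+1$, and in particular $\alpha_j\geq2$. Let $c_j$ be the factor of Lemma~\ref{lem-rec} for $q=q_j$ and $\alpha=\alpha_j$. The vector $(1)\in\RR^1$ is trivially $(q_d,1)$-rigid. Applying the lemma for $j=d-1,\dots,1$ yields a $(1,L)$-rigid vector in $\RR^d$ with $L=c_1\cdots c_{d-1}$.

We claim that $c_j\geq\theta\alpha_j^2/2$. If $\alpha_j=q_j+1$, then $\theta\alpha_j<1$ and $c_j=q_j\geq\alpha_j/2$. Otherwise $c_j=\alpha_j\lfloor\theta(q_j+1)\rfloor$, and we use $\lfloor v\rfloor\geq v/2$ for $v\geq1$.

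Next, $q_{j+1}\geq(1-\theta)q_j(q_j+1)$ and $t_{j+1}=t_j(t_j+1)$. By induction, $q_j\geq(1-\theta)^{2^{j-1}-1}t_j$, and Bernoulli's inequality gives $q_d\geq t_d/2$. Since $q_d=\alpha_1\cdots\alpha_{d-1}$, we obtain
\[
L\geq(\theta/2)^{d-1}q_d^2\geq2^{-d^2-1}t_d^2 .
\]
Lemma~\ref{lem-instance} completes the proof.
\end{proof}

The construction also shows that the auxiliary point in Lemma~\ref{lem-helper} is needed. With $d+1$ coordinates, it gives a $(1,L)$-rigid vector $x$, which we may take to be rational, with $L\geq2^{-(d+1)^2-1}t_{d+1}^2=S_d^{4-o(1)}$. If $p$ has barycentric coordinates $x$ in a simplex, then no multiple $Kp$ with $2\leq K\leq L$ is a sum of $K-1$ vertices and one further point of that simplex.

\subsection{Relation between multiplicities and the Fano index}
We finally show that terminal simplices are the worst case for multiplicities. Note that $h_d\leq M_d+1$ by Lemma~\ref{lem-unique} and Theorem~\ref{thm-main}, so $h_d$ is finite.

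\begin{proof}[Proof of Theorem \ref{thm-exact}]
The lower bound is Lemma~\ref{lem-unique}. For the upper bound, let $N$ be the number of summands in some representation that attains $\Dist(b)$. Among the finitely many representations with $N$ summands that attain $\Dist(b)$, choose one that maximizes $\sum_p\lambda_p\|p\|_2^2$. Suppose that $\lambda_p\geq h_d$ for some $p\notin V_I$.

Among the simplices that contain $p$ and have their vertices in $A\setminus\{p\}$, let $\Delta$ be one with the fewest lattice points. Then $p$ lies in the relative interior of $\Delta$. If $\Delta$ had another non-vertex lattice point $q$, then the stellar subdivision of $\Delta$ at $q$ would contain such a simplex with fewer lattice points. Hence $\Delta$ is terminal.

Let $h\leq h_d$ be its index and let $v_i$ be its vertices. Then $hp=\sum_ia_iv_i$ for positive integers $a_i$ with $\sum_ia_i=h$. Replace $h$ copies of $p$ by $a_i$ copies of each $v_i$. This preserves $N$ and does not increase the number of non-vertex summands. By strict convexity it increases $\sum_p\lambda_p\|p\|_2^2$, a contradiction.
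\end{proof}

In toric language, the indices of terminal simplices are the sums of weights, or Fano indices, of well-formed weighted projective spaces with terminal singularities. The known classifications give $h_3=19$ and $h_4=881$ (see \cite{Ka,AKLN}). So the optimal multiplicity bound in Theorem~\ref{thm-exact} is $18$ for $d=3$ and $880$ for $d=4$.

Wang \cite{Wang} conjectures that her examples have the largest Fano index for every $d\geq4$. Liu \cite{Liu} recently proved her analogous conjecture for weighted projective spaces with canonical singularities. By Theorem~\ref{thm-exact}, the terminal conjecture for weighted projective spaces holds if and only if $\frac12t_d^2-2$ is the optimal bound in that theorem for all $d\geq4$. We do not decide this question.

\end{document}
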